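\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{que}[prop]{Question}
\newtheorem{say}[prop]{}
\newtheorem{defn}[prop]{Definition}
\newtheorem{expl}[prop]{Example}
\newtheorem*{claim*}{Claim}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\KV}{\mathcal{D}^{\rm KV}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\QM}{QM}
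\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title{Collapsibility of the set of Koll\'ar valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Koll\'ar valuations in the dual complex of a klt singularity with a fixed complement form an increasing union of collapsible polyhedra, each triangulated by Koll\'ar models and collapsing onto the previous one. This strengthens the path connectedness theorem of Liu and Xu. We also show that the compact spaces which arise in this way are exactly the collapsible polyhedra, and that all of them arise at smooth points.
\end{abstract}

\maketitle

\section{Introduction}

Valuations of higher rank enter K-stability through the degenerations they induce, and one needs to know when these degenerations are klt. Let $x\in (X={\rm Spec}(R),\Delta)$ be a klt singularity. Building on \cite{LXZ}, Xu and Zhuang \cite{XZ} showed that a quasi-monomial valuation centered at $x$ has a finitely generated graded ring and a klt degeneration exactly when it is of the following kind.

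\begin{defn}
A \emph{Koll\'ar model} is a projective birational morphism $\mu\colon W\to X$, which is an isomorphism over $X\setminus\{x\}$, such that $F=\mu^{-1}(x)_{\rm red}$ is a divisor and, for some $\bQ$-divisor $B\ge\mu_*^{-1}\Delta$,
\begin{enumerate}
\item $(W,F+B)$ is qdlt and $\lfloor F+B\rfloor=F$;
\item $-(K_W+F+B)$ is ample.
\end{enumerate}
Up to scaling, the valuations in $\QM(W,F)$ form a simplex (see \ref{say-simplex}), which we call a \emph{Koll\'ar simplex}. A \emph{Koll\'ar valuation} is a point of a Koll\'ar simplex.
\end{defn}

Let $D$ be a \emph{$\bQ$-complement}, that is, an effective $\bQ$-Cartier $\bQ$-divisor such that $(X,\Delta+D)$ is lc and has $x$ as an lc center. Its lc places, up to scaling, form the dual complex $\cD(X,\Delta+D)$. Denote by $\KV(X,\Delta+D)$ the subset of Koll\'ar valuations.

\begin{que}[{cf.\ \cite[Question 1.5]{LX}}]\label{que}
Which shapes can $\KV(X,\Delta+D)$ take?
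\end{que}

This set is nonempty by \cite{Xu}. Liu and Xu proved the following.

\begin{thm}[{\cite[Theorem 1.7]{LX}}]\label{thm-LX}
If $x$ is the only lc center of $(X,\Delta+D)$, then $\KV(X,\Delta+D)$ is path connected.
\end{thm}

They also answered Question \ref{que} for one dimensional dual complexes. In higher dimension the set can be complicated, although the ambient dual complex is collapsible \cite{dFKX}. It need not be open or closed \cite[Example 3.5]{LX}. Liu \cite[Theorem 1.5]{Liu} gave an example in which no rational triangulation of the dual complex makes it locally closed in every open simplex.

Our first result replaces path connectedness by collapsibility, and needs no assumption on the other lc centers.

\begin{thm}\label{thm-collapse}
Let $x\in(X,\Delta)$ be a klt singularity and $D$ a $\bQ$-complement. Then $\KV(X,\Delta+D)$ is the union of a sequence $K_1\subseteq K_2\subseteq\cdots$ of compact rational polyhedra such that
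\begin{enumerate}
\item each $K_i$ has a collapsible triangulation by Koll\'ar simplices;
\item each $K_{i+1}$ collapses onto $K_i$;
\item the intersection of any Koll\'ar simplex with $\cD(X,\Delta+D)$ lies in some $K_i$.
\end{enumerate}
\end{thm}

In particular, the paths in Theorem \ref{thm-LX} can be chosen piecewise linear. The argument also works without fixing $D$, and gives an analogue of the Sarkisov program for plt blow-ups.

\begin{cor}\label{cor-chain}
Any two Koll\'ar components over $x\in (X,\Delta)$ are the ends of a finite chain of Koll\'ar components $S_0,\dots,S_m$ in which, for each $j$, some Koll\'ar model extracts exactly $S_{j-1}$ and $S_j$. If the two ends are lc places of a $\bQ$-complement $D$, then all the $S_j$ can be chosen to be lc places of $D$.
\end{cor}

Our second result answers Question \ref{que} in the compact case. It shows that collapsibility is the only restriction.

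\begin{thm}\label{thm-class}
\leavevmode
\begin{enumerate}
\item In Theorem \ref{thm-collapse}, if $\KV(X,\Delta+D)$ is compact, then it equals $K_i$ for $i\gg0$.
\item For every collapsible polyhedron $K$ there are an integer $d$ and a $\bQ$-complement $D$ of the smooth point $0\in\bA^d$, with $0$ as its only lc center, such that $\cD(\bA^d,D)$ is PL homeomorphic to a simplex and $\KV(\bA^d,D)$ is PL homeomorphic to $K$.
\end{enumerate}
Hence a compact space is homeomorphic to some $\KV(X,\Delta+D)$ if and only if it is homeomorphic to a collapsible polyhedron.
\end{thm}

Thus some contractible polyhedra never occur; see Example \ref{ex-last}. We do not classify the non-compact sets up to homeomorphism.

The proof of Theorem \ref{thm-LX} moves the boundary along a segment and follows the minimizer of the normalized volume. We keep the idea of moving the boundary. However, we let it range over the ample cone of a resolution, in the spirit of \cite{HM}, and we follow its lc places. These are Koll\'ar simplices by the theory of special complements \cite{LXZ,XZ}, which we recast in Section \ref{s-simplices}. Collapsibility then comes from convex geometry (Section \ref{s-collapse}). For Theorem \ref{thm-class}(1) we prove an extension theorem which shows that the set of Koll\'ar valuations is locally a cone (Section \ref{s-compact}). The examples are constructed in Section \ref{s-real}.

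\medskip

\noindent{\bf Notation and Conventions}: We work over an algebraically closed field of characteristic zero and use the terminology of \cite{KM,Kol}. For qdlt pairs see \cite[Definition 35]{dFKX}. The ring $(R,\fm)$ is the local ring at a closed point of a normal variety of dimension at least two, and $\Delta$ is a $\bQ$-divisor. Positivity of divisors is understood over $X$ unless stated otherwise. We write $A=A_{X,\Delta}$, and $V$ for the set of quasi-monomial valuations $v$ with a center on $X$ and $A(v)=1$. Dual complexes and Koll\'ar simplices are regarded as subsets of $V$.

Suppose that a nonempty simplex $G$ of a finite simplicial complex lies in a unique maximal simplex, which is different from $G$. Removing all simplices containing $G$ is a \emph{simplicial collapse}. A compact polyhedron \emph{collapses} onto a subpolyhedron if, in some triangulation, a sequence of simplicial collapses leads from the first to the second. It is \emph{collapsible} if it collapses onto a point.

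\section{Koll\'ar simplices}\label{s-simplices}

In this section we describe Koll\'ar simplices as the sets where certain functions on $V$ are maximal.

\begin{say}\label{say-simplex}
Let $(W,F+B)$ be a Koll\'ar model and $S$ a reduced union of strata of $F$. Since $S$ is a union of lc centers and $-(K_W+F+B)$ is ample, $H^1(W,I_S)=0$ by \cite[Theorem 11.1]{Fuj}. So $R\to H^0(\cO_S)$ is surjective and $S$ is connected. Thus any two strata meet, $F$ has a unique minimal stratum, and $\QM(W,F)$ is a single simplicial cone. This is known from \cite[Section 3]{XZ}.
\end{say}

\begin{say}
Let $\cC$ be the set of functions on $V$ of the form $v\mapsto c\cdot v(\fa)$, where $c\in\bQ_{>0}$ and $0\ne\fa\subseteq\fm$ is an ideal. It is closed under sums, minima and positive rational multiples. It contains $\phi_G(v):=v(G)$ for every nonzero effective $\bQ$-Cartier $\bQ$-divisor $G$. We write $\Max(\phi)$ for the set where $\phi$ attains its maximum on $V$, and $\Max_Z(\phi)$ for the set where $\phi|_Z$ attains its maximum. For example, $\cD(X,\Delta+D)=\Max(\phi_D)$.

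By a \emph{resolution} we mean a projective birational morphism $\pi\colon Y\to X$, with $Y$ regular, together with an snc divisor $E=\sum_{i\in I}E_i$ such that
\begin{itemize}
\item $E$ contains ${\rm Ex}(\pi)$ and the support of $\pi_*^{-1}\Delta$;
\item every nonempty intersection of components of $E$ is irreducible;
\item $-\sum c_iE_i$ is ample for some $c_i>0$.
\end{itemize}
One obtains such models by resolving a large enough principal divisor and then blowing up strata. We say that $(Y',E')$ \emph{dominates} $(Y,E)$ if $Y'\to X$ factors through $Y$ and $E'$ contains the preimage of $E$. Any two resolutions are dominated by a third. Blowing up a stratum gives another resolution. We will use the standard fact that every rational polyhedral subdivision of the dual complex of an snc divisor is refined by a sequence of such blow-ups.

Put $\rho_i(v)=A(E_i)\,v(E_i)$. Since $A(v)=A_{Y,E}(v)+\sum\rho_i(v)$, we have $\sum\rho_i\le1$ on $V$, with equality exactly on $\cD(Y):=\QM(Y,E)\cap V$. The functions $\rho_i$ identify $\cD(Y)$ with a subcomplex of the standard simplex $\Sigma=\Sigma_I\subset\bR^I$ containing all its vertices. We identify $a\in\bR^I$ with the function $\sum a_i\rho_i$ on $V$, and denote by $\Sigma^a$ the face spanned by the vertices $i$ for which $a_i$ is maximal. If $\max a_i>0$, then
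\begin{equation}\label{eq-max}
\Max(a)=\cD(Y)\cap\Sigma^a .
\end{equation}

A function $c\cdot v(\fa)$ in $\cC$ is \emph{linear on $Y$} if $\fa\cO_Y$ is the ideal of a divisor supported on $E$. It is then a nonzero element of $\bQ_{\ge0}^I$. Any finite subset of $\cC$ is linear on some resolution, and remains so on those dominating it. Finally, let
\[
\Amp(Y)=\Big\{a\in\bR^I_{>0}\ \Big|\ -\sum a_iA(E_i)E_i\text{ is ample}\Big\}.
\]
This is a nonempty open convex cone. Its rational points belong to $\cC$ and are linear on $Y$. It is stable under adding members of $\cC$ which are linear on $Y$, because these correspond to nef divisors.
\end{say}

\begin{lem}\label{lem-basic}
Let $Z=\Max(\phi_0)$ with $\phi_0\in\cC$, and let $\cC_Z=\{\phi|_Z+b\mid\phi\in\cC,\ b\in\bQ\}$.
\begin{enumerate}
\item $Z$ is connected, and it is the dual complex of an lc pair $(X,\Delta+\Gamma)$ with $\Gamma\ge0$.
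\item If $\phi\in\cC$, then $\Max_Z(\phi)=\Max(\phi+M\phi_0)$ for all $M\gg0$. The set $\cC_Z$ is closed under sums, minima and nonnegative rational multiples.
\item For any $\phi_1,\dots,\phi_r\in\cC_Z$ there is a rational convex combination $\sum\lambda_j\phi_j$ such that $\Max_Z(\min_j\phi_j)\subseteq\Max_Z(\sum\lambda_j\phi_j)$.
\end{enumerate}
\end{lem}

Part (3) is a relative of Takagi's summation formula \cite{Tak}. We prove it by the classical argument which deduces a minimax theorem from connectedness.

\begin{proof}
(1) If $\phi_0=c\cdot v(\fa)$, let $\Gamma$ be ${\rm lct}(X,\Delta;\fa)$ times the average of the divisors of many general elements of $\fa$. Its dual complex is $Z$. As $X$ is local, $Z$ is connected by the Koll\'ar--Shokurov connectedness theorem \cite[Theorem 5.48]{KM}.

(2) The first statement follows from \eqref{eq-max} on a resolution where $\phi$ and $\phi_0$ are linear. The second holds because $\phi_0|_Z$ is a positive rational constant.

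(3) It suffices to find $\lambda_j$ for which the two functions have the same maximum on $Z$. Suppose first that $r=2$. The function $h(s)=\max_Z((1-s)\phi_1+s\phi_2)$ is convex and rational piecewise affine on $[0,1]$. Let $s$ be a rational point where $h$ is minimal, and put $Z_s=\Max_Z((1-s)\phi_1+s\phi_2)$. This set is connected by (1) and (2). The left and right derivatives of $h$ at $s$ are the minimum and maximum of $\phi_2-\phi_1$ on $Z_s$. So if $0<s<1$, then $\phi_1=\phi_2$ at some point of $Z_s$. If $s=0$, then $\phi_2\ge\phi_1$ at some point of $Z_s$, and symmetrically if $s=1$. In each case $\min(\phi_1,\phi_2)$ takes the value $h(s)$, as required.

For general $r$, apply this to $\phi_1$ and $\min_{j\ge2}\phi_j$, and then apply induction to the $r-1$ functions $(1-s)\phi_1+s\phi_j$.
\end{proof}

The rest of this section adapts the results on special complements in \cite[Section 3]{XZ}; compare also \cite[Lemmas 3.7 and 3.8]{Che}. We give proofs because we need to keep track of the resolution.

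\begin{lem}\label{lem-ample}
Let $a\in\Amp(Y)$ and assume that $\Max(a)\subseteq\Val_{X,x}$. Then $\Max(a)=\Sigma^a$, and this is a Koll\'ar simplex.
\end{lem}

\begin{proof}
Without changing $\Sigma^a$, we may assume that $a$ is rational and $\max a_i=1$. Let $J=\{j\mid a_j=1\}$. By Lemma \ref{lem-basic}(1) and \cite[Corollary 1.4.3]{BCHM}, there is a $\bQ$-factorial model of Fano type over $X$ extracting exactly the $E_j$ with $j\in J$. Let $\mu\colon W\to X$ be its ample model for $-\sum_{J}A(E_j)E_j$. For $m$ sufficiently divisible, $W$ is the blow-up of the $\fm$-primary ideal
\[
\fb=\{f\in R\mid \ord_{E_j}(f)\ge mA(E_j)\text{ for all }j\in J\}.
\]
This ideal contains the very ample system $\fa=H^0(Y,-m\sum_{I} a_iA(E_i)E_i)$. On $Y^\circ=Y\setminus\bigcup_{i\notin J}E_i$, the ideals $\fa$ and $\fb$ generate the same invertible sheaf. Hence $Y^\circ\to W$ is an open immersion. So every $E_j$, $j\in J$, appears on $W$ as a divisor $F_j$, and $\fb\cO_W=\cO_W(-m\sum A(E_j)F_j)$. In particular $F=\sum F_j$ is the support of $\mu^{-1}(x)$, and
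\[
K_W+F+\mu_*^{-1}\Delta=\mu^*(K_X+\Delta)+\sum A(E_j)F_j
\]
is anti-ample. The log discrepancy of $v\in V$ for this pair is $1-\frac1m v(\fb)\ge1-\frac1m v(\fa)\ge0$. It can vanish only if $v\in\Max(a)$. The center of such a $v$ lies in $Y^\circ$, where the pair is snc. Thus the pair is dlt, and $W$ is a Koll\'ar model whose strata correspond to those of $\sum_JE_j$. By \ref{say-simplex}, the complex $\cD(Y)\cap\Sigma^a$ is the full simplex on $J$.
\end{proof}

\begin{defn}
A set $Z\subseteq V\cap\Val_{X,x}$ is \emph{framed} if there are $\phi_0,\phi_1,\dots,\phi_r\in\cC$, with $r\ge1$, such that $Z=\Max(\phi_0)$, the functions $\phi_1,\dots,\phi_r$ separate the points of $Z$, and $\phi_1+\dots+\phi_r$ is constant on $Z$. We call $(\phi_0;\phi_1,\dots,\phi_r)$ a \emph{frame}. A subset of $V$ is \emph{of finite type} if it lies in a finite union of Koll\'ar simplices.
\end{defn}

\begin{lem}\label{lem-frame}
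\leavevmode
\begin{enumerate}
\item Koll\'ar simplices are framed. So is any nonempty intersection of a framed set with a set $\Max(\phi)$, $\phi\in\cC$.
\item Let $\psi\in\Amp(Y)$ be rational and $\phi\in\cC$. If $\Max(\psi+\phi)\subseteq\cD(Y)\cap\Val_{X,x}$, then $\Max(\psi+\phi)$ is framed.
\item Let $Z$ have the frame $(\phi_0;\phi_1,\dots,\phi_r)$, and let $\psi\in\cC$. Then $Z$ is covered by finitely many sets $\Max_Z(\psi+\chi)$, where $\chi$ is a nonnegative rational combination of $\phi_1,\dots,\phi_r$.
\item If $Z$ has a frame which is linear on $Y$, then $Z$ is a finite union of Koll\'ar simplices $\Max(a)$ with $a\in\Amp(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\sigma$ be the simplex of a Koll\'ar model $(W,F+B)$. Take a general effective $H\sim_\bQ-(K_W+F+B)$ with small coefficients, and put $\Gamma=\mu_*(B+H)-\Delta$. Then $(W,F+B+H)$ is crepant to $(X,\Delta+\Gamma)$, so $\sigma=\Max(\phi_\Gamma)$. Write $m\Gamma=\dv(h)$. The function $h$ vanishes along $F$ and $H$, and $v(h)=m$ on $\sigma$.

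Let $\eta$ be the generic point of the minimal stratum, and $g$ a rational function whose divisor is supported on $F$ near $\eta$. The open set $W\setminus\Supp H$ is affine and contains $\eta$. So it carries a regular function $u$, invertible at $\eta$, such that $gu$ has poles only along $F$ and $H$. For $l\gg0$ we have $guh^l\in\fm$, and $v(guh^l)=v(g)+lm$ on $\sigma$. Apply this to $g=g_j^{\pm1}$, where $g_j$ is a local equation at $\eta$ of a multiple of the component $F_j$. The resulting functions give a frame.

For the second statement, replace $\phi_0$ by $\phi_0+\phi$.

(2) Use $\phi_0=\psi+\phi$ and the functions $\psi\pm\delta\rho_i+\phi$ for $i\in I$, where $\delta>0$ is small and rational.

(3) Choose a resolution on which $\psi$ and the frame are linear, so that $Z$ is a subcomplex of its dual complex. Let $w$ be the barycenter of a simplex of $Z$. On $Z$, the piecewise affine function $\min_{j\ge1}(\phi_j-\phi_j(w))$ vanishes at $w$ and is negative elsewhere. Hence, for a large integer $l$,
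\[
w\in\Max_Z\Big(\min_{j\ge1}\big(\psi+l(\phi_j-\phi_j(w))\big)\Big).
\]
By Lemma \ref{lem-basic}(3), $w$ lies in some set $\Max_Z(\psi+l\sum\lambda_j\phi_j)$. This set is a subcomplex, so it contains the whole simplex.

(4) Apply (3) to a rational $\psi\in\Amp(Y)$. For $M\gg0$ we have $\Max_Z(\psi+\chi)=\Max(\psi+\chi+M\phi_0)$, and $\psi+\chi+M\phi_0\in\Amp(Y)$. Now use Lemma \ref{lem-ample}.
\end{proof}

\begin{prop}\label{prop-criterion}
Let $Z=\Max(\phi_0)\subseteq\Val_{X,x}$ with $\phi_0\in\cC$. A subset $S\subseteq Z$ is of finite type if and only if, for every $\psi\in\cC_Z$, it is covered by finitely many sets $\Max_Z(\psi+\chi)$ with $\chi\in\cC_Z$.
\end{prop}

\begin{proof}
Additive constants play no role, so we may use functions in $\cC$. For necessity we may assume that $S$ is the nonempty intersection of $Z$ with a Koll\'ar simplex. Then $S=\Max(\phi_0')$ is framed. By Lemma \ref{lem-frame}(3), it is covered by finitely many sets $\Max_S(\psi+\chi)=\Max(\psi+\chi+M\phi_0')$. These lie in $Z$, so they have the required form.

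For sufficiency, let $\phi_0$ be linear on $Y$ and take a rational $\psi\in\Amp(Y)$. Each set $\Max_Z(\psi+\chi)=\Max(\psi+\chi+M\phi_0)$ lies in $Z\subseteq\cD(Y)$. It is of finite type by Lemma \ref{lem-frame}(2) and (4).
\end{proof}

\section{Collapsibility}\label{s-collapse}

This section contains the proofs of Theorem \ref{thm-collapse} and Corollary \ref{cor-chain}. For $\tau\subseteq\bR^I$, put
\[
\Sigma_I(\tau)=\bigcup_{a\in\tau}\Sigma^a .
\]
Part (2) of the next lemma is a form of the results of Chen--Frick--Shiu \cite{CFS} and Jeffs--Novik \cite{JN} on nerves of convex covers. The sweeping argument goes back to Wegner \cite{Weg}.

\begin{lem}\label{lem-sweep}
\leavevmode
\begin{enumerate}
\item If $\tau$ is compact, or is a closed convex polyhedron, then $\Sigma_I(\tau)$ does not change when $\tau$ is replaced by its $\varepsilon$-neighborhood, for $\varepsilon$ small.
\item If $\emptyset\ne\tau\subseteq\tau'$ are convex, then $\Sigma_I(\tau')$ collapses simplicially onto $\Sigma_I(\tau)$.
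\end{enumerate}
\end{lem}

\begin{proof}
A face $G$ lies in $\Sigma_I(\tau)$ if and only if $\tau$ meets the closed polyhedral cone $N_G=\{a\mid G\subseteq\Sigma^a\}$. In (1), every $N_G$ disjoint from $\tau$ has positive distance from $\tau$, which proves the statement.

For (2), we may first replace $\tau$ and $\tau'$ by polytopes. By (1), we may then replace them by smooth, strictly convex, compact bodies $\tau_0\subset{\rm int}(\tau_1)$. The bodies $\tau_s=(1-s)\tau_0+s\tau_1$ are smooth and strictly convex, and they increase continuously with $s$. It suffices to show that $\Sigma_I(\tau_s)$ collapses onto $\Sigma_I({\rm int}(\tau_s))$ for $s>0$. Call a face \emph{new} if it lies in the first complex and not in the second.

If $G$ is new, then $N_G\cap\tau_s$ is a single boundary point $a$, by strict convexity. Every face of $\Sigma_I(\tau_s)$ containing $G$ is new and gives the same point $a$. So it is contained in $P:=\Sigma^a$. We may therefore treat the finitely many points $a$ separately.

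Let $\xi$ be the outer normal of $\tau_s$ at $a$. The cone $N_P$ contains $a$ in its relative interior and misses ${\rm int}(\tau_s)$, so it is orthogonal to $\xi$. This means that $\xi_i=0$ for $i\notin P$ and $\sum\xi_i=0$. Hence the vertices with $\xi_i>0$ span a nonempty proper face $P_+$ of $P$. For a face $G\subseteq P$, a vector $b$ points from $a$ into $N_G$ if and only if $b_i=\max_{j\in P}b_j$ for all $i\in G$. The face $G$ is new if and only if $\langle b,\xi\rangle\ge0$ for all such $b$, that is, if and only if $G\supseteq P_+$. Removing these faces is a simplicial collapse.
\end{proof}

Fix a nonempty set $\cB\subseteq\cC$, closed under sums and positive rational multiples, such that $\Max(\beta)\subseteq\Val_{X,x}$ for all $\beta\in\cB$. The basic example is $\cB=\bQ_{>0}\cdot\phi_D$, when $x$ is the only lc center. We consider only resolutions $Y$ on which some member of $\cB$ is linear. Let $K_Y$ be the union of the sets $\Max(a)$, $a\in\Amp(Y)$, which are contained in $\Max(\beta)$ for some $\beta\in\cB$ linear on $Y$.

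\begin{thm}\label{thm-KY}
\leavevmode
\begin{enumerate}
\item $K_Y$ is a nonempty subcomplex of $\cD(Y)$ consisting of Koll\'ar simplices. It collapses simplicially onto each of its vertices.
\item If $Y'$ dominates $Y$, then $K_{Y'}$ contains $K_Y$ and collapses onto it.
\item If $\sigma$ is a Koll\'ar simplex and $\beta\in\cB$, then $\sigma\cap\Max(\beta)\subseteq K_Y$ for some $Y$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The set $K_Y$ is nonempty by Lemma \ref{lem-basic}(2), and it is a union of simplices $\Sigma^a$ by Lemma \ref{lem-ample}. Every face of $\Sigma^a$ is obtained by perturbing $a$. So we can list all the simplices of $K_Y$ as $\Max(\alpha_k)\subseteq\Max(\beta_k)$, with $\alpha_k\in\Amp(Y)$ rational and $\beta_k\in\cB$ linear on $Y$. They are Koll\'ar simplices.

Let $Q\subset\Amp(Y)$ be any polytope containing the $\alpha_k$ in its interior. Let $T$ be the convex hull of any finite set of members of $\cB$, linear on $Y$, which includes the $\beta_k$. Then
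\[
\tau_M=Q+[M,\infty)\cdot T
\]
is a closed convex polyhedron in $\Amp(Y)$. We claim that
\begin{equation}\label{eq-KY}
\Sigma_I(\tau_M)=K_Y\qquad\text{for }M\gg0 .
\end{equation}
The left side contains $\Max(\alpha_k+M\beta_k)=\Max(\alpha_k)$. Conversely, for $M\gg0$ every $a\in\tau_M$ has a positive multiple in a given small neighborhood of $T$. By Lemma \ref{lem-sweep}(1), $\Sigma^a\subseteq\Sigma^\beta$ for some $\beta\in T$. This condition on $\beta$ defines a rational polytope, so we may take $\beta$ rational, and then $\beta\in\cB$. Thus $\Max(a)\subseteq\Max(\beta)$, and $\Sigma^a=\Max(a)\subseteq K_Y$ by Lemma \ref{lem-ample}. This proves \eqref{eq-KY}. Each vertex of $K_Y$ is $\Sigma^a$ for some $a\in\tau_M$, and we apply Lemma \ref{lem-sweep}(2) to $\{a\}\subseteq\tau_M$.

(2) Suppose that \eqref{eq-KY} holds for $M\ge M_0$. Let $I'$ index the components of $E'$, and regard $\bR^I$ as a subspace of $\bR^{I'}$ by viewing both as spaces of functions on $V$. Fix a rational $\psi\in\Amp(Y')$. We claim that for a sufficiently small $\varepsilon>0$,
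\begin{equation}\label{eq-KY2}
\Sigma_{I'}(\tau_M+\varepsilon\psi)=K_Y\qquad\text{for all }M\ge M_0 .
\end{equation}
By Lemma \ref{lem-sweep}(1), $\Sigma_{I'}(\tau_{M_0}+\varepsilon\psi)\subseteq\Sigma_{I'}(\tau_{M_0})$. Intersecting with $\cD(Y')$ and using \eqref{eq-max}, we get $\Max(a+\varepsilon\psi)\subseteq K_Y$ for all $a\in\tau_{M_0}$. Since $a+\varepsilon\psi\in\Amp(Y')$, Lemma \ref{lem-ample} gives the inclusion $\subseteq$ in \eqref{eq-KY2}.

For the other inclusion, the simplex $Z=\Max(\alpha_k)$ has a frame consisting of $\alpha_k$ and the functions $\alpha_k\pm\delta\rho_i$, $i\in I$. By Lemma \ref{lem-frame}(3), it is covered by finitely many sets $\Max_Z(\psi+\chi)$ with $\chi\in\bQ^I$. For small $\varepsilon$ we have $\alpha_k+\varepsilon\chi\in Q$ and
\[
\Max_Z(\psi+\chi)=\Max(\alpha_k+\varepsilon\chi+\varepsilon\psi)=\Max(\alpha_k+\varepsilon\chi+M\beta_k+\varepsilon\psi).
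\]
The last equality holds for every $M\ge0$, as $Z\subseteq\Max(\beta_k)$. This proves \eqref{eq-KY2}.

Now choose the data $Q'$ and $T'$ for $Y'$ so that $Q'\supseteq Q+\varepsilon\psi$ and $T'\supseteq T$. Then $\tau_M+\varepsilon\psi\subseteq\tau'_M$, and we conclude by Lemma \ref{lem-sweep}(2).

(3) If $\sigma\cap\Max(\beta)$ is nonempty, it is framed by Lemma \ref{lem-frame}(1). Take $Y$ on which $\beta$ and the frame are linear, and apply Lemma \ref{lem-frame}(4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-collapse}]
Fix an lc place $v_0\in V$ of $(X,\Delta+D)$ centered at $x$, and let
\[
\cB=\{\beta\in\cC\mid v_0\in\Max(\beta)\subseteq\cD(X,\Delta+D)\cap\Val_{X,x}\}.
\]
This set is closed under sums, since $\Max(\beta+\beta')=\Max(\beta)\cap\Max(\beta')$ whenever the right side is nonempty. For large integers $l$ it contains $\beta_l(v)=\min\{v(D),l\cdot v(\fm)\}$, because
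\begin{equation}\label{eq-betal}
\Max(\beta_l)=\{v\in\cD(X,\Delta+D)\mid v(\fm)\ge1/l\}.
\end{equation}
On a Koll\'ar simplex, $v(\fm)$ has a positive lower bound. So by Theorem \ref{thm-KY}(3), the intersection of this simplex with $\cD(X,\Delta+D)$ lies in some $K_Y$. Hence the $K_Y$ cover $\KV(X,\Delta+D)$. The dual complex has only countably many compact rational subpolyhedra. We can therefore find resolutions $Y_1,Y_2,\dots$, each dominating the previous one, such that every $K_Y$ lies in some $K_{Y_i}$. Take $K_i=K_{Y_i}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-chain}]
If $D$ is given, take $\cB$ as above. Otherwise let $\cB$ consist of the functions defined by $\fm$-primary ideals. A Koll\'ar simplex $\Max(\phi_0)$ is then of the form $\Max(\beta)$, with $\beta=\min\{\phi_0,l\cdot v(\fm)\}\in\cB$. In either case, Theorem \ref{thm-KY} gives a $Y$ such that the two components are vertices of the connected complex $K_Y$. Join them by a path of edges.
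\end{proof}

\section{The compact case}\label{s-compact}

In this section we prove Theorem \ref{thm-class}(1). Until the last proof, we assume that $x$ is the only lc center of $(X,\Delta+D)$. We write $\cD$ and $\KV$ for the two sets attached to $D$, and we define $K_Y$ using $\cB=\bQ_{>0}\cdot\phi_D$.

\begin{defn}
A \emph{star} is a set $N=\Max(\phi_0)\subseteq\Val_{X,x}$, $\phi_0\in\cC$, together with a resolution $Y$ and a vertex $v_0$ of $\cD(Y)$, such that
\begin{enumerate}
\item $N$ is a full subcomplex of $\cD(Y)$ whose maximal simplices all contain $v_0$;
\item the barycentric coordinate $t=\rho_0|_N$ of $v_0$ belongs to $\cC_N$.
\end{enumerate}
We do not require $\phi_0$ to be linear on $Y$. A \emph{ray} is a segment joining $v_0$ to a point of the base $\{t=0\}$. A function on $N$ is \emph{radial} if it is affine on every ray.
\end{defn}

\begin{lem}\label{lem-star}
Let $\sigma$ be a simplex of $K_Y$ and $v_0$ a vertex of $\sigma$. There is a function $t$ on $\cD$, rational and affine on the simplices given by $Y$, such that
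\begin{enumerate}
\item $t(v_0)=1$, $t$ vanishes at the other vertices of $\sigma$, and $t<0$ at the remaining vertices of $\cD$;
\item after some blow-ups of strata, $N=\{t\ge0\}$ is a star with vertex $v_0$ and barycentric coordinate $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\sigma=\Max(a)$ with $a\in\Amp(Y)$ rational and $\max a_i=1$. Let $E_0$ be the divisor of $v_0$. For a large integer $M$, put
\[
k_i=\Big\lceil M(1-a_i)\frac{A(E_i)}{A(E_0)}\Big\rceil,\qquad t(v)=A(E_0)\Big(v(E_0)-\sum_{i\ne0}k_i\,v(E_i)\Big).
\]
Then (1) holds. On $\cD$ we have $t+M=\sum c_i\rho_i$, where $c-Ma$ is bounded independently of $M$. So $c\in\Amp(Y)$ for $M\gg0$, and $t\in\cC_\cD$. By Lemma \ref{lem-basic}(2), $N=\Max_\cD(\min\{t,0\})$ has the form $\Max(\phi_0)$.

Take the vertices $i$ of $\cD$ adjacent to $v_0$ in turn. Blow up $E_0\cap E_i$, then the intersection of the strict transform of $E_0$ with the new divisor, and so on, $k_i$ times in all. In a cone of lc places with generators $e_0$ and $e_i$, the part adjacent to $e_0$ is now generated by $e_0$ and the vectors $e_i+k_ie_0$. This is the part where $t\ge0$, and $t$ is the new barycentric coordinate of $v_0$ on it. A simplex of $\cD$ not containing $v_0$ meets $N$ at most in a face of $\sigma$. Hence $N$ is the closed star of $v_0$ in the subdivision of $\cD$. It is a full subcomplex, because $\cD$ is full and $t$ is affine on simplices.
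\end{proof}

The next proposition is the main step. Its point is that one star works for all functions. The decomposition it gives resembles the valuatively independent bases of \cite{BL}. The device of running a minimal model program which avoids all lc centers is familiar from proofs of invariance of log plurigenera, as in \cite{HMX}.

\begin{prop}\label{prop-radial}
On a star $N$, every member of $\cC_N$ is the minimum of finitely many radial members of $\cC_N$.
\end{prop}

\begin{proof}
We may assume that $N$ is not a point. Write $N=\cD(X,\Delta+\Gamma)$ and $m\Gamma=\dv(g)$, so that $v(g)=m$ on $N$. For $0\ne f\in R[1/g]$, the function $\phi_f(v)=v(f)$ belongs to $\cC_N$. It is piecewise affine and concave on each simplex. Let $\ell_f$ be the radial function which agrees with $\phi_f$ near $v_0$. By concavity, $\ell_f\ge\phi_f$.

\begin{claim*}
There is $f'\in R[1/g]$ with $v_0(f-f')>v_0(f)$ and $\phi_{f'}=\ell_f$.
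\end{claim*}

We first deduce the proposition. It suffices to treat $\phi_f$. Put $f_0=f$ and $f_{j+1}=f_j-f_j'$. Inductively $\phi_{f_j'}\ge\phi_{f_j}\ge\phi_f$. If some $f_j$ is zero, then $\phi_f=\min_{i<j}\phi_{f_i'}$. Otherwise $v_0(f_j)\to\infty$. For a point $v=tv_0+(1-t)u$ on the ray ending at $u$, we have
\[
\phi_{f_j}(v)\ge t\,v_0(f_j)+(1-t)\phi_f(u),\qquad \phi_f(v)\le Ct+(1-t)\phi_f(u).
\]
Here $C$ is independent of $v$, since $\phi_f$ is Lipschitz. So for $j\gg0$ we have $\phi_{f_j}>\phi_f$ on $\{t>0\}$. From $f=f_0'+\dots+f_{j-1}'+f_j$ we get $\phi_f=\min_{i<j}\phi_{f_i'}$ on $\{t>0\}$, and hence on $N$ by continuity.

It remains to prove the Claim. Multiplying by a power of $g$, we may assume that $f\in R$.

\smallskip
\emph{Step 1: choice of models.} We blow up strata corresponding to simplices of the base until $\ell_f$ is affine on each simplex of $N$. This changes neither $t$ nor the rays. Let $F=F_0+\dots+F_r$ be the sum of the divisors given by the vertices of $N$, with $F_0$ corresponding to $v_0$. Put $A_i=A(F_i)$ and write $\ell_f(v)=\sum l_i\,v(F_i)$. Let $\eta$ be the generic point of a stratum of $F$ contained in $F_0$, and let $y_i$ be local equations of the components through $\eta$. On the corresponding simplex, $\ell_f$ is computed by the monomials of $f$ of lowest order in $y_0$. As $\ell_f$ is affine, one of these monomials divides the others. So the $l_i$ are nonnegative integers, and
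\begin{equation}\label{eq-initial}
f\equiv(\text{unit})\cdot\prod y_i^{l_i}\pmod{y_0^{l_0+1}}\qquad\text{in }\cO_{Y,\eta}.
\end{equation}

Call a projective birational morphism $\mu\colon W\to X$ \emph{good} if $W$ is $\bQ$-factorial, its exceptional divisors are exactly $F_0,\dots,F_r$, and $Y\dashrightarrow W$ is an isomorphism at the generic point of every stratum of $F$. Good models exist by the usual construction of dlt modifications. Indeed, the strict transform of $\Gamma$ on $Y$ contains no stratum of $F$, as $v(\Gamma)=1$ on $N$. So we can pass to a log resolution of $(X,\Delta+\Gamma)$ without changing these generic points. In the crepant boundary, raise the coefficients of the exceptional divisors other than the $F_i$ to a number slightly below $1$. The minimal model program over $X$ then contracts exactly these divisors, and it is an isomorphism away from them.

On a good model, $(W,\Delta_W+\Gamma_W+F)$ is dlt and crepant to $(X,\Delta+\Gamma)$, where the subscript denotes strict transform. Its lc centers are the transforms of the strata of $F$ on $Y$, and each of them contains an lc center lying in $F_0$. We have $\mu^*\Gamma=\Gamma_W+\sum A_iF_i$. The model $W$ is of Fano type over $X$, so by \cite{BCHM} we can run a terminating minimal model program for any divisor, and nef divisors are semiample. A step of such a program preserves goodness if its exceptional locus contains no lc center.

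Since $t\in\cC_N$, a general element $h$ of a suitable ideal satisfies $v(h)=p\,t(v)+c$ on $N$, with rational numbers $p>0$ and $c\ge0$. On every good model we thus have
\begin{equation}\label{eq-H}
\dv(h)=H+pA_0F_0+c\sum A_iF_i,\qquad H\equiv c\,\Gamma_W-pA_0F_0,
\end{equation}
where $H$ is effective and contains no lc center.

\smallskip
\emph{Step 2: a section on $F_0$.} On a good model put
\[
L=-\sum l_iF_i,\qquad \cL=\cO_W(L)/\cO_W(L-F_0).
\]
The sheaves $\cO_W(L)$ and $\cO_W(L-F_0)$ are Cohen--Macaulay by \cite[Corollary 5.25]{KM}. So $\cL$ is a Cohen--Macaulay sheaf of rank one on $F_0$. The function $f$ defines a rational section $s$ of $\cL$. Away from $F_1,\dots,F_r$ it is regular, because there $f$ is a section of $\cO_W(L)$. By \eqref{eq-initial}, $s$ generates $\cL$ at the generic point of every lc center contained in $F_0$. These include the generic points of the $F_0\cap F_i$. Thus $s$ is regular in codimension one, and $s\in H^0(F_0,\cL)$.

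\smallskip
\emph{Step 3: making $L$ nef.} First run a $\Gamma_W$-MMP over $X$. Its exceptional loci lie in $\Supp\Gamma_W$, so they contain no lc center. We obtain a good model on which $\Gamma_W$ is semiample. Let $W\to T$ be the contraction it defines, and run an $L$-MMP over $T$.

We check that each step preserves goodness. Otherwise, consider the first step whose exceptional locus contains an lc center. That locus contains an lc center $S\subseteq F_0$. Let $\gamma$ be a contracted curve through a general point of $S$. We have $\Gamma_W\cdot\gamma=0$, and $H\cdot\gamma\ge0$ as $\gamma\not\subseteq\Supp H$. So $F_0\cdot\gamma\le0$ by \eqref{eq-H}. Since $\gamma$ meets $F_0$, it lies in $F_0$. If $kL$ is Cartier, then $s^k$ is a section of $\cO_W(kL)|_{F_0}$ which does not vanish identically on $\gamma$. Hence $L\cdot\gamma\ge0$, a contradiction.

We end with a good model on which $L$ is semiample over $T$. So $L+M\Gamma_W$ is nef over $X$ for some $M>0$ such that $M\Gamma_W$ is Cartier.

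\smallskip
\emph{Step 4: lifting.} For a small rational $\varepsilon>0$, let
\begin{align*}
B&=\Delta_W+\Gamma_W+\sum_{i\ge1}F_i+\varepsilon\big(\dv(h)-(p+c)\mu^*\Gamma\big)\\
&=\Delta_W+\big(1-\varepsilon(p+c)\big)\Gamma_W+\varepsilon H+\sum_{i\ge1}(1-\varepsilon pA_i)F_i .
\end{align*}
Then $(W,B)$ is klt and $K_W+B\equiv-F_0$. Kawamata--Viehweg vanishing gives $H^1(W,L+M\Gamma_W-F_0)=0$. Therefore $s$ lifts to an element $f'\in H^0(W,L+M\Gamma_W)\subseteq R[1/g]$. By construction, $v_0(f-f')>v_0(f)$. The generic point of an lc center contained in $F_0$ is not on $\Gamma_W$, and $f'$ generates $\cO_W(L)$ there, since $s$ generates $\cL$. So $\phi_{f'}=\ell_f$ on every simplex containing $v_0$, and hence on $N$.
\end{proof}

\begin{cor}\label{cor-cone}
Let $N$ be a star, and let $S\subseteq\{0<t<1\}$ be of finite type. Then the union $\widehat S$ of the rays meeting $S$ is of finite type. In particular, if an interior point of a ray is a Koll\'ar valuation, then so is every point of that ray.
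\end{cor}

\begin{proof}
We use Proposition \ref{prop-criterion} with $Z=N$. Let $\psi\in\cC_N$, and write $\psi=\min_j\psi_j$ with $\psi_j\in\cC_N$ radial. For each $j$, cover $S$ by finitely many sets $\Max_N(\psi_j+\chi_{jk})$. By Proposition \ref{prop-radial} and Lemma \ref{lem-basic}(3), after enlarging these sets we may assume that the $\chi_{jk}$ are radial. A radial function which is maximal at an interior point of a ray is constant on that ray. So for each $j$ these sets cover $\widehat S$. Given $v\in\widehat S$, choose $j$ with $\psi(v)=\psi_j(v)$, and then $k$ with $v\in\Max_N(\psi_j+\chi_{jk})$. Since $\psi\le\psi_j$, we get $v\in\Max_N(\psi+\chi_{jk})$.
\end{proof}

\begin{thm}\label{thm-finite}
Let $P\subseteq\cD$ be a compact rational polyhedron. If $P\cap\KV$ is compact, then it is of finite type.
\end{thm}

\begin{proof}
We use induction on $\dim P$, starting from $P=\emptyset$. By compactness, it suffices to find, for each $v\in P\cap\KV$, a neighborhood $U$ in $P$ such that $U\cap\KV$ is of finite type.

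By Theorem \ref{thm-KY}, we can choose $Y$ such that $v\in K_Y$ and $P$ is a subcomplex of $\cD(Y)$. Apply Lemma \ref{lem-star} to the simplex $\sigma$ containing $v$ in its relative interior and to a vertex $v_0$ of $\sigma$. Then $U=P\cap\{t>0\}$ is a neighborhood of $v$. The rational polyhedron $P'=P\cap\{t=\frac12\}$ has smaller dimension than $P$, so $S=P'\cap\KV$ is of finite type.

Let $w\ne v_0$ be a point of $U\cap\KV$. The smallest simplex of $\cD(Y)$ containing $w$ lies in $P$ and has $v_0$ as a vertex. So the ray through $w$ lies in $P$. By Corollary \ref{cor-cone} this ray consists of Koll\'ar valuations, and hence it meets $S$. Thus $U\cap\KV\subseteq\{v_0\}\cup\widehat S$, which is of finite type by the same corollary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-class}(1)]
Let $D$ now be any $\bQ$-complement for which $\KV(X,\Delta+D)$ is compact. Then this set lies in one of the sets \eqref{eq-betal}. By Lemma \ref{lem-basic}(1), the latter is the dual complex of a $\bQ$-complement $D'$ whose only lc center is $x$. We have $\KV(X,\Delta+D)=\KV(X,\Delta+D')$. This set is of finite type, by Theorem \ref{thm-finite} with $P=\cD(X,\Delta+D')$. By Theorem \ref{thm-collapse}(3), it lies in some $K_i$.
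\end{proof}

\section{Realization}\label{s-real}

In this section we prove Theorem \ref{thm-class}(2). We first need a converse to Lemma \ref{lem-sweep}. One cannot expect to keep a given triangulation, as \cite{JN} constructs collapsible complexes which are not nerves of convex open covers of convex sets. We pass through the strong collapses of \cite{BM}. Similar changes of cell structure are used to construct CAT(0) metrics on collapsible polyhedra; see \cite{AF}.

\begin{lem}\label{lem-rep}
Every collapsible polyhedron is PL homeomorphic to $\Sigma_I(\tau)$ for some finite set $I$ and some rational polytope $\tau\subset\bR^I$.
\end{lem}

\begin{proof}
By a \emph{move} we mean adding to a simplicial complex a new vertex $p$ and the cone $p*\Lambda$, where $\Lambda$ is a subcomplex which is itself a cone with some apex $q$.

Let $K$ be a simplicially collapsible complex. We first show that $K$ is PL homeomorphic to a complex $K'$ built from a point by moves, in such a way that the simplices of $K$ correspond to subcomplexes of $K'$. The complex $K$ is built from a point by repeatedly attaching a simplex $G$ along the union $B$ of all its facets but one, say $G_0$. We use induction on the number of attachments. Since $B$ is a PL ball, there is a PL homeomorphism
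\[
(G,B,G_0)\cong\big(B\times[0,1],\ B\times\{0\},\ (\partial B\times[0,1])\cup(B\times\{1\})\big)
\]
which is the identity on $B$. By induction, $B$ corresponds to a subcomplex $B'$, with vertices $q_1,\dots,q_m$. Attach $B'\times[0,1]$ with its standard triangulation for this order. This amounts to adding the vertices $(q_j,1)$ one at a time. At the $j$-th stage, we take the cone over the closed star of $(q_j,0)$ in the copy of $B'$ in which $q_1,\dots,q_{j-1}$ have been lifted to height one. So each stage is a move. Moreover, $G$ and $G_0$ correspond to subcomplexes.

It remains to show that a move preserves the property $K'=\Sigma_I(\tau)$. By Lemma \ref{lem-sweep}(1) we may thicken $\tau$, and so assume that each simplex $G$ of $K'$ is $\Sigma^{a(G)}$ for a rational point $a(G)\in\tau$. Let $\tilde\tau\subset\bR^I\times\bR=\bR^{I\cup\{p\}}$ be the convex hull of the points
\[
\big(a(G),\,a(G)_q-1\big)\ \text{ for }G\subseteq K',\qquad \big(a(G),\,a(G)_q\big)\ \text{ for }q\in G\subseteq\Lambda .
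\]
On $\tilde\tau$ we have $a_p\le a_q$. If $a_p<a_q$, then $\Sigma^a$ is a simplex of $K'$. If $a_p=a_q$, then $a$ is a convex combination of points of the second kind, and $\Sigma^a$ is the join of $p$ with the intersection of the corresponding simplices $G$. The listed points give all simplices of $K'$ and all maximal simplices of $p*\Lambda$. Hence $\Sigma_{I\cup\{p\}}(\tilde\tau)=K'\cup(p*\Lambda)$.
\end{proof}

We now construct a dual complex $\Sigma_I$ on which the available functions are generated by $\tau$. Its Koll\'ar valuations will be the maximal elements for the order defined by these functions. This agrees with the maximality criterion of \cite[Theorem 1.3]{Liu}, which we do not use.

\begin{proof}[Proof of Theorem \ref{thm-class}(2)]
By Lemma \ref{lem-rep}, we may assume that $K=\Sigma_I(\tau)$. Thicken $\tau$ and translate it by a multiple of $\mathbf 1=(1,\dots,1)$. Then $\tau$ is a full dimensional rational polytope in $\bR^I_{>0}$, and $K=\Sigma_I(\tau)=\Sigma_I({\rm int}(\tau))$.

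Let $a_1=\mathbf 1,a_2,\dots,a_n$ be a list of $\mathbf 1$ and the vertices of $\tau$, each repeated $m$ times. Let $C\subset\bR^n$ be the image of $\bR^I_{\ge0}$ under the injective map $u\mapsto(\langle a_k,u\rangle)_k$. Then $C\setminus\{0\}\subset\bR^n_{>0}$. For $m\gg0$ we can write
\[
C=\{w\mid\langle e,w\rangle\ge0\text{ for all }e\in\cE\},\qquad \cE\subseteq\{-1,0,1\}^n\setminus\{0\}.
\]
Indeed, impose the equalities between repeated coordinates. Then take integral inequalities defining the cone for $m=1$, and distribute each coefficient among the repeated coordinates.

\smallskip
\emph{The complement.} For general constants $c_e$, consider the polynomials
\[
z=x_1x_2^2\cdots x_n^2,\qquad g=z\Big(1+\sum_{e\in\cE}c_ex^e\Big),\qquad s=y^2-g .
\]
Let $X$ be the germ at the origin of $\bA^{n+1}$ with coordinates $(x,y)$. It is a double cover of the germ $X'$ with coordinates $(x,s)$, branched along $(s+g=0)$. Put $D_0=\frac12(x_1=0)+(s=0)$. Then $(X,D_0)$ is the crepant pullback of $(X',D_0')$, where
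\[
D_0'=(x_1\cdots x_ns=0)+\tfrac12\dv\Big(1+\sum c_ex^e+\frac sz\Big).
\]
Take a toric resolution of $X'$ on which $1$, the $x^e$ and $s/z$ generate an invertible fractional ideal. Up to rescaling $s$, the strict transform of $(s+g=0)$ is a general member of a free linear system. So it is smooth and transversal to the toric boundary, and its coefficient is $\frac12$. The monomial valuation with weights $w$ on $x$ and $w_s$ on $s$ has log discrepancy
\[
-\tfrac12\min\big\{0,\ \langle e,w\rangle\ (e\in\cE),\ w_s-w(z)\big\}.
\]
Hence $(X',D_0')$ is lc, and its lc places are the monomial valuations with $w\in C$ and $w_s\ge w(z)$. So $(X,D_0)$ is lc, and its lc places are the extensions of these valuations.

Choose an integer $l\ge1$ with $lw_1>w(z)$ on $C\setminus\{0\}$, and let $\fa=(s,x_1^l)$. For every valuation $v$ centered on $X$,
\[
\Big(1+\frac1{2l}\Big)v(\fa)\le v(s)+\frac12v(x_1)=v(D_0)\le A_X(v).
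\]
The first inequality is an equality exactly when $v(s)=l\,v(x_1)$. Let
\[
D=\frac{2l+1}{4l}(H_1+H_2),
\]
where $H_1$ and $H_2$ are general members of the pencil spanned by $s$ and $x_1^l$. By Bertini's theorem, $(X,D)$ is lc and has the same lc places as $(X,\fa^{1+1/(2l)})$. These are the extensions of the monomial valuations with $w\in C\setminus\{0\}$ and $w_s=lw_1$. All of them are centered at the origin.

\smallskip
\emph{The dual complex.} For such a monomial valuation, the initial form of $s+g$ is
\[
z\Big(1+\sum_{\langle e,w\rangle=0}c_ex^e\Big).
\]
This is not a square. If the sum is empty, the reason is that $x_1$ has odd exponent. Otherwise the second factor defines a nonzero reduced divisor on the torus, as the $c_e$ are general. So the valuation has a unique extension $v$ to $X$, and $2v(f)$ is the monomial valuation of the norm of $f$.

The normalization $A_X(v)=1$ reads $(l+\frac12)w_1=1$. Thus the map $v\mapsto(l+\frac12)(v(x_k))_k$ identifies $\cD=\cD(X,D)$ with $\Sigma_I$, by a PL homeomorphism. Under it, $v(x_k)$ is a fixed positive multiple of the linear function $a_k$, and $v(s)$ is constant. By the formula for $v(f)$, the set $\cC_\cD$ consists exactly of the finite minima of functions $a+b$, where $a$ is a rational point of $\bR_{\ge0}\cdot\tau$ and $b\in\bQ$.

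\smallskip
\emph{The Koll\'ar valuations.} Let $u\in\Sigma_I$ be a Koll\'ar valuation, and let $a\in\tau$ be rational. By Proposition \ref{prop-criterion}, $u\in\Max_\cD(a+\chi)$ for some $\chi\in\cC_\cD$. By Lemma \ref{lem-basic}(3), we may take $\chi\in\bR_{\ge0}\cdot\tau$. Then $a+\chi$ is a positive multiple of a point of $\tau$, so $u\in K$.

Conversely, $K$ is covered by the faces $\Sigma^a=\Max_\cD(a)$ with $a\in{\rm int}(\tau)$ rational. Changing one coordinate of $a$ by a small rational $\pm\delta$ gives points of $\tau$, which are restrictions of members of $\cC$. These functions separate the points of $\Sigma^a$ and have constant sum there. So $\Sigma^a$ is framed, and it consists of Koll\'ar valuations by Lemma \ref{lem-frame}(4). Therefore $\KV(X,D)=K$.
\end{proof}

\begin{expl}\label{ex-last}
Every finite tree is collapsible, and so is the cone over any finite simplicial complex. By Theorem \ref{thm-class}(2), the set of Koll\'ar valuations can therefore branch, can fail to be pure dimensional, and can have any compact polyhedron as a link. In the other direction, the dunce hat and Bing's house with two rooms are contractible, but no triangulation of either has a free face. By Theorem \ref{thm-class}(1), neither is homeomorphic to any $\KV(X,\Delta+D)$. Finally, the sequence in Theorem \ref{thm-collapse} need not stabilize, since the set computed in \cite[Example 3.5]{LX} is not compact.
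\end{expl}

\end{document}
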